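\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ta}{\boldsymbol\theta}
\newcommand{\et}{\boldsymbol\eta}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
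\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Winning of inhomogeneous bad for moving targets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datta and Shao showed that weighted inhomogeneous badly approximable vectors form a hyperplane absolute winning set. We let the shift change with the denominator. The set remains hyperplane absolute winning whenever the graph of the shift has bounded additive doubling on dyadic blocks. This is optimal: if the doubling is allowed to grow, however slowly, the set need not be winning. The positive result extends to weighted systems of linear forms, where the integer lattice may be replaced by any Meyer set.

We also prove that an arbitrary sequence of shifts gives a hyperplane absolute winning set after almost every rearrangement within the dyadic blocks.
\end{abstract}

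\maketitle

\section{Introduction}
This paper concerns badly approximable vectors when the inhomogeneous shift depends on the denominator. It has two parts. In the first, we determine how much additive structure on the shifts guarantees the winning property. In the second, we assume no structure and put the shifts in a random order.

We begin with the definitions. A \emph{weight} in $\R^d$ is a vector $\bw$ with positive entries of sum $1$, and $\Vert\by\Vert_\bw:=\max_i|y_i|^{1/w_i}$. A \emph{moving target} is a sequence $\Theta=(\ta_q)_{q\geq1}$ in $\R^d$. Given also a Lipschitz map $\et:\R^d\to\R^d$, put
\begin{equation}\label{def: bad}
\Bad_{\Theta,\et}(\bw):=\Big\{\bx\in\R^d:\liminf_{q\to\infty}\;q\max_{1\leq i\leq d}|qx_i-\theta_{q,i}-\eta_i(\bx)|_\Z^{1/w_i}>0\Big\},
\end{equation}
where $|y|_\Z$ is the distance from $y$ to $\Z$. We omit $\Theta$ or $\et$ from the notation when it vanishes. The dyadic blocks are $I_t:=\{q\in\Z:2^t\leq q<2^{t+1}\}$, $t\geq0$.

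\subsection{Hyperplane absolute winning}
The set $\Bad(\bw)$ was shown to be winning by Schmidt \cite{Sch} for $d=1$ and by An \cite{An} for $d=2$. Beresnevich, Nesharim and Yang \cite{BNY} proved for all $d$ that it is \emph{hyperplane absolute winning} (HAW), a stronger property introduced in \cite{BFKRW}. Their theorem was recently extended to weighted matrices by Wu \cite{Wu}, and to nondegenerate analytic manifolds by Datta and Shao \cite{DSman}.

For a fixed shift, winning was proved in \cite{ET} for equal weights, in \cite{ABV} for $d=2$, and in \cite{DScurve} on analytic curves. The result closest to ours is \cite[Theorem 1]{DS}. It states that $\Bad_{\et}(\bw)\cap\Bad_{-\et}(\bw)$ is HAW when each $\eta_i$ is a Lipschitz function of $x_i$. (The second set accounts for negative $q$.)

In all these works the shift does not depend on $q$. Moving targets have been studied in the measure theory of approximation \cite{HR,MR}, and one may ask about their badly approximable points.

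\begin{problem}\label{prob}
For which moving targets $\Theta$ is $\Bad_\Theta(\bw)$ winning?
\end{problem}

We measure the complexity of a target as follows. Let $N_t(n)$ be the least number of translates of the box $\prod_i[-2^{-tw_i},2^{-tw_i}]$ that cover, modulo $\Z^d$, the set $\{\ta_q+\ta_{q'}:q,q'\in I_t,\ q+q'=n\}$. The \emph{doubling} of $\Theta$ on $I_t$ is
\[
K_t(\Theta):=2^{-t}\sum_nN_t(n).
\]
It compares the size of the sumset of the graph of $\Theta$ with the size of the graph, at the resolution relevant to \eqref{def: bad}. Our main theorem is the following.

\begin{theorem}\label{thm: main}
Let $\bw$ be a weight, $\et:\R^d\to\R^d$ a Lipschitz map and $\Theta$ a moving target with $\sup_tK_t(\Theta)<\infty$. Then $\Bad_{\Theta,\et}(\bw)$ is HAW.
\end{theorem}

The case $\Theta=0$ contains \cite[Theorem 1]{DS}. (Coordinates of weight zero, formally allowed there, can be deleted.) The hypothesis also holds for
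\[
\ta_q=\mathbf b+q\mathbf a_0+\lfloor q\xi_1\rfloor\mathbf a_1+\dots+\lfloor q\xi_k\rfloor\mathbf a_k,
\]
where $k$ is fixed but $\mathbf b,\mathbf a_i\in\R^d$ and $\xi_i\in\R$ may be chosen afresh on every block, with no Diophantine condition. It holds for every target that takes boundedly many values on each block. It is preserved by arbitrary errors $O(q^{-w_i})$ in $\theta_{q,i}$. Larger errors can destroy the conclusion, even for Schmidt's original game.

\begin{theorem}\label{thm: sharp}
Let $\bw$ be a weight and $(\omega_t)$ an unbounded sequence of nonnegative numbers. There is a moving target $\Theta$ with $|\theta_{q,i}|\leq\omega_t2^{-tw_i}$ for all $t$, $q\in I_t$ and $i$, such that $\Bad_\Theta(\bw)$ is not winning.
\end{theorem}

Together these give an exact answer to Problem \ref{prob} in terms of bounds on the doubling.

\begin{corollary}\label{cor: iff}
For a weight $\bw$ and a sequence of numbers $\kappa_t\geq2$, the following are equivalent.
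\begin{enumerate}
\item $\Bad_\Theta(\bw)$ is HAW whenever $K_t(\Theta)\leq\kappa_t$ for all $t$.
\item $\Bad_\Theta(\bw)$ is winning whenever $K_t(\Theta)\leq\kappa_t$ for all $t$.
\item The sequence $(\kappa_t)$ is bounded.
\end{enumerate}
\end{corollary}

We deduce Theorem \ref{thm: main} from a statement about systems of linear forms and general point sets, Theorem \ref{thm: general}. That statement also applies to quasicrystals. A \emph{Meyer set} is a relatively dense set $\Lambda$ such that $\Lambda-\Lambda$ is uniformly discrete. Translates of lattices and cut-and-project sets are examples; see \cite{La}.

\begin{corollary}\label{cor: meyer}
Let $\Lambda\subset\R^m\times\R^n$ be a Meyer set, $\br,\bs$ weights in $\R^m,\R^n$, and $\et:\R^{m\times n}\to\R^m$ a Lipschitz map. Then the following set is HAW:
\[
\Big\{X\in\R^{m\times n}:\liminf_{(\bp,\bq)\in\Lambda,\ \Vert\bq\Vert\to\infty}\Vert X\bq-\bp-\et(X)\Vert_\br\,\Vert\bq\Vert_\bs>0\Big\}.
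\]
\end{corollary}

When $\Lambda=\Z^{m+n}$, the case $\et=0$ is Wu's theorem, and the case $m=1$ covers the dual question \cite[Problem 5.1]{DS}.

The proofs in \cite{BV,ABV,DS} rest on the fact that two inhomogeneous approximations differ by a homogeneous one, which is an integer vector. This fails for a moving target. We use Freiman's theorem to lift the differences to a lattice in a larger space, one lattice for each block. (The same link between Freiman's theorem and cut-and-project sets appears in \cite{Ko}.) We control these lattices with the diagonal matrices that Wu \cite{Wu} introduced, building on \cite{BNY}. The new difficulty is that the matrices act trivially on the added coordinates, so that some sublattices never expand. We therefore keep two lower bounds at once, one for the covolume of a sublattice and a weaker one for the part of it that moves. Each bound is used to maintain the other.

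\subsection{Arbitrary targets in random order}
The failure in Theorem \ref{thm: sharp} is caused by the way in which the shifts are matched to the denominators. The values of the shifts alone never cause it. Let $\pi$ be the random permutation of $\N$ whose restrictions to the blocks $I_t$ are independent uniform permutations of these blocks, and put $\Theta^\pi:=(\ta_{\pi(q)})_{q\geq1}$.

\begin{theorem}\label{thm: random}
Let $\bw$ be a weight, $\et:\R^d\to\R^d$ a Lipschitz map and $\Theta$ any moving target. Then $\Bad_{\Theta^\pi,\et}(\bw)$ is HAW for almost every $\pi$.
\end{theorem}

This again contains \cite[Theorem 1]{DS}. The same conclusion holds almost surely for independent shifts with any common distribution; see Remark \ref{rem: iid}. The proof sorts the points that are close to many targets into a hierarchy of clusters, in the manner of the ``islands of errors'' of \cite{DRS}.

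\section{Preliminaries}
Logarithms are to base $2$, norms without a subscript are Euclidean, and balls are closed. We write $\Vert P\Vert_B:=\sup_{\bx\in B}\Vert P(\bx)\Vert$. After permuting coordinates, the entries of every weight are nonincreasing.

\subsection{Preliminaries on games}
In Schmidt's $(\alpha,\beta)$-game, Bob and Alice choose in turn nested balls $B_0\supset A_0\supset B_1\supset\cdots$. Alice multiplies the radius by $\alpha$ and Bob by $\beta$. A set is \emph{$\alpha$-winning} if for every $\beta\in(0,1)$ Alice can force the limit point into it, and \emph{winning} if this holds for some $\alpha$. Being $\alpha$-winning is preserved by countable intersections and by decreasing $\alpha$ \cite{Sch}. HAW sets are $\alpha$-winning for all $\alpha<1/2$, and a countable intersection of HAW sets is HAW \cite{BFKRW}. We shall verify the HAW property through the criterion below.

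\begin{definition}
A nonempty closed set $\cK\subset\R^d$ is \emph{hyperplane diffuse} if there are $\beta_0,\rho_0\in(0,1)$ such that, for all $\bx\in\cK$, $0<\rho\leq\rho_0$ and every affine hyperplane, some point of $\cK\cap B(\bx,\rho)$ is at distance more than $\beta_0\rho$ from that hyperplane.
\end{definition}

\begin{theorem}[{\cite[Proposition 13]{BNY}}]\label{thm: criterion}
A Borel subset of $\R^d$ is HAW if and only if it meets every hyperplane diffuse set.
\end{theorem}

Let $P,P'$ be polynomial maps of bounded degree between fixed Euclidean spaces, and let $B'\subset B$ be balls of radii $\beta\rho$ and $\rho$. Rescaling and compactness give
\begin{equation}\label{poly}
\Vert\partial_iP\Vert_B\ll\rho^{-1}\Vert P\Vert_B,\quad
\Vert P\Vert_B\ll_\beta\Vert P\Vert_{B'},\quad
\Vert P\Vert_B\Vert P'\Vert_B\ll\sup_{B}\big(\Vert P\Vert\,\Vert P'\Vert\big).
\end{equation}

The next lemma is a form of the potential strategy of \cite[Appendix C]{FSU}, combined with the avoidance of algebraic sets as in \cite{BFS}. We write $|\iota|$ for the supremum norm of $\iota\in\Z^6$.

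\begin{lemma}\label{protect}
Let $\cK\subset\R^d$ be hyperplane diffuse and $\Delta\in\N$. There are $\beta\in(0,1/2)$ and $E\geq1$ with the following property. Call a ball centred on $\cK$ of radius $\rho_j:=\beta^j\rho_0$ a ball of generation $j$. Attach to each such ball $B$ a family of polynomial maps $P_{B,\iota}$ of degree at most $\Delta$, indexed by a subset of $\Z^6$. Then there are balls $B_0\supset B_1\supset\cdots$, with $B_j$ of generation $j$, whose common point $\bx\in\cK$ satisfies
\[
\Vert P_{B_j,\iota}(\bx)\Vert\geq(2+|\iota|)^{-E}\,\Vert P_{B_j,\iota}\Vert_{B_j}\qquad\text{for all }j\text{ and }\iota.
\]
\end{lemma}

\begin{proof}
Passing to $\Vert P\Vert^2$, we may assume that the maps are real valued. We first show, by induction on the degree, that
\begin{equation}\label{on K}
\sup_{\cK\cap B}|P|\gg\Vert P\Vert_B
\end{equation}
for all balls $B$ centred on $\cK$ of radius at most $\rho_0$. Rescale so that $B$ has radius $1$ and $\Vert P\Vert_B=1$. If $\Vert\nabla P\Vert_B\leq1/4$, then $|P|\geq1/2$ on $B$. Otherwise \eqref{poly} and the induction hypothesis give $\by\in\cK\cap\frac12B$ with $\Vert\nabla P(\by)\Vert\geq c_1$, for a constant $c_1>0$. For $r\leq1/2$, choose $\by'\in\cK\cap B(\by,r)$ at distance more than $\beta_0r$ from the zero set of the first order Taylor polynomial of $P$ at $\by$. Then $|P(\by')|\geq c_1\beta_0r-O(r^2)$, and a small constant $r$ gives \eqref{on K}.

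For $B$ of generation $j$, fix a maximal $\rho_{j+1}$-separated subset of $\cK\cap\frac12B$. The balls of radius $\rho_{j+1}$ about its points are the \emph{children} of $B$. Their number is at most some $J=J(\beta,d)$. Apply \eqref{on K} to $\frac12B$ and use \eqref{poly}. If $\beta$ is small enough, we obtain $c\in(0,1)$ such that every $P$ satisfies $|P|\geq c\Vert P\Vert_B$ throughout some child, and $\Vert P\Vert_{B'}\geq c\Vert P\Vert_B$ for every child $B'$.

Fix $\gamma>1$ with $\gamma(1-1/J)<1$, and take any $B_0$. The pair $(j,\iota)$ becomes \emph{pending} at stage $j$. It stays pending up to and including the first stage $k\geq j$ at which $|P_{B_j,\iota}|\geq c\Vert P_{B_j,\iota}\Vert_{B_k}$ throughout $B_{k+1}$. At stage $k$, give each pending pair the mass $\gamma^{k-j}(2+|\iota|)^{-7}$, and let $\Psi_k$ be the total mass. Choose as $B_{k+1}$ a child that disposes of at least the fraction $1/J$ of it. Then $\Psi_{k+1}\leq\gamma(1-1/J)\Psi_k+O(1)$, so $\Psi_k\ll1$. Hence the last stage $k$ at which $(j,\iota)$ is pending has $k-j\ll\log(2+|\iota|)$. Since $|P_{B_j,\iota}(\bx)|\geq c^{k-j+1}\Vert P_{B_j,\iota}\Vert_{B_j}$, the lemma follows.
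\end{proof}

\subsection{Preliminaries on sets of small doubling}
We use Freiman's theorem in the following form; see \cite[Chapter 5]{TV}. One constant serves for both rank and size, since we allow $L_i=1$.

\begin{theorem}\label{thm: freiman}
For every $K\geq1$ there is $R\in\N$ with the following property. Every finite nonempty subset $A$ of a torsion-free abelian group with $\#(A+A)\leq K\#A$ lies in a progression
\[
\{\bv_0+n_1\bv_1+\dots+n_R\bv_R:n_i\in\Z,\ 0\leq n_i<L_i\},\qquad L_i\in\N,
\]
in which all the sums are distinct and $L_1\cdots L_R\leq R\,\#A$.
\end{theorem}

\begin{lemma}\label{lift}
Let $A\subset\R^N$ be finite and nonempty, with $\#(A+A)\leq K\#A$ and with at most $K$ points in any ball of radius $1$. There is a discrete subgroup $\cL\subset\R^N\times\R^R$ of rank $R$, whose nonzero vectors have length $\gg_K1$, such that
\[
A-A\subset\{\bv:(\bv,\bz)\in\cL\text{ for some }\bz\in[-1,1]^R\}.
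\]
\end{lemma}

\begin{proof}
With the notation of Theorem \ref{thm: freiman}, let
\[
\cL:=\Big\{\Big(\sum_in_i\bv_i,\ (n_i/L_i)_{i=1}^R\Big):(n_i)\in\Z^R\Big\}.
\]
The inclusion is clear. Suppose that a nonzero $(\bv,\bz)\in\cL$ has length at most $1/J$, for an integer $J\geq2$. Then $|n_i|\leq L_i/J<L_i$, so $\bv\neq0$ because the sums are distinct. The points $\mathbf a+j\bv$, with $\mathbf a\in A$ and $1\leq j\leq J$, lie in the progression with ranges $[-L_i,2L_i)$. Each point $\by$ arises at most $K$ times, since $\mathbf a\in B(\by,1)$ and $\mathbf a$ determines $j$. Thus $J\#A\leq K3^RR\,\#A$, which bounds $J$.
\end{proof}

\section{Hyperplane absolute winning: Theorem \ref{thm: main}}
We prove the following more general statement.

\begin{theorem}\label{thm: general}
Let $\br,\bs$ be weights in $\R^m,\R^n$, let $\et:\R^{m\times n}\to\R^m$ be Lipschitz, and let $K\geq1$. For each integer $t\geq0$ let $A_t\neq\emptyset$ and $V_t$ be finite subsets of $\R^m\times\R^n$ such that
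\begin{enumerate}
\item $A_t$ and $V_t$ have at most $K$ points each in any ball of radius $1$;
\item $\#(A_t+A_t)\leq K\#A_t$;
\item every $(\bp,\bq)\in V_t$ satisfies $2^t\leq\Vert\bq\Vert_\bs<2^{t+1}$ and has a \emph{partner} $(\tilde\bp,\bq)\in A_t$ with $|p_i-\tilde p_i|\leq K2^{-r_it}$ for all $i$.
\end{enumerate}
Then, with $\min\emptyset=\infty$, the set of $X\in\R^{m\times n}$ satisfying
\begin{equation}\label{goal}
\liminf_{t\to\infty}\ \min_{(\bp,\bq)\in V_t}2^t\,\Vert X\bq-\bp-\et(X)\Vert_\br>0
\end{equation}
is HAW.
\end{theorem}

The set is Borel. By Theorem \ref{thm: criterion}, it is enough to fix a hyperplane diffuse set $\cK\subset\R^{m\times n}$ and find $X\in\cK$ satisfying \eqref{goal}.

\subsection{Preparation for the proof of Theorem \ref{thm: general}}
Put $N:=m+n$, $\lambda:=r_1+s_1\leq2$ and $\mu:=\min\{r_m,s_n\}\leq1$. For a matrix $Y$ let $u_Y(\bp,\bq):=(\bp-Y\bq,\bq)$. Following \cite{Wu}, for a triple $a=(t,k,l)$ of nonnegative integers let
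\[
g_a:=2^{(k-l)/N}\diag\big(2^{r_1t-k},2^{r_2t},\dots,2^{r_mt},\ 2^{-s_1t+l},2^{-s_2t},\dots,2^{-s_nt}\big).
\]
Both maps lie in $\mathrm{SL}_N(\R)$. Let $\cL_t\subset\R^N\times\R^R$ be given by Lemma \ref{lift} for $A_t$. We let $\mathrm{SL}_N(\R)$ act trivially on $\R^R$. It then preserves the orthogonal decomposition
\[
{\textstyle\bigwedge}(\R^N\times\R^R)=\bigoplus_{i=0}^N{\textstyle\bigwedge^i}\R^N\otimes{\textstyle\bigwedge}\R^R.
\]
Write a multivector as $\xi=\xi^\circ+\xi^*$, where the \emph{fixed part} $\xi^\circ$ comes from $i\in\{0,N\}$ and the \emph{moving part} $\xi^*$ from $0<i<N$. For a ball $B$ define the norm $\Vert\xi\Vert_{a,B}:=\sup_{Y\in B}\Vert g_au_Y\xi\Vert$. Then
\begin{equation}\label{pyth}
\Vert\xi\Vert_{a,B}^2=\Vert\xi^\circ\Vert^2+\Vert\xi^*\Vert_{a,B}^2.
\end{equation}
For each primitive subgroup $W$ of $\cL_t$, let $\xi_W$ be the exterior product of a fixed basis of $W$, with $\xi_{\{0\}}=1$.

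\subsection{The strategy}
Take $\beta$, $E$ and $\rho_j$ from Lemma \ref{protect} with $\Delta=N$. Put
\[
D(t,j):=\lambda t+\log\rho_j\leq2t,
\]
and let $t_j$ be the least $t$ with $D(t,j)\geq0$. Thus $t-t_j\leq D(t,j)/\lambda$. To a ball $B$ of generation $j$ with centre $Y_B$, we attach the following maps for every $t\geq t_j$.

\begin{itemize}
\item For each $a=(t,k,l)$ and $1\leq i\leq R$, list the primitive subgroups $W\subset\cL_t$ of rank $i$ in nondecreasing order of $\Vert\xi_W\Vert_{a,B}$. For the $\nu$-th one, attach $Y\mapsto g_au_Y\xi_W^*$ with index $(0,t-t_j,k,l,i,\nu)$.
\item For $v=(\bp,\bq)\in V_t$ let
\[
\Phi_{v,B}(Y):=\big(2^{r_it}(Y\bq-\bp-\et(Y_B))_i\big)_{i=1}^m.
\]
List $V_t$ in nondecreasing order of $\Vert\Phi_{v,B}\Vert_B$. For the $\nu$-th point, attach $\Phi_{v,B}$ with index $(1,t-t_j,\nu,0,0,0)$.
\end{itemize}

Let $B_0\supset B_1\supset\cdots$ and $X\in\cK$ be given by Lemma \ref{protect}, and write $\Vert\cdot\Vert_{a,j}:=\Vert\cdot\Vert_{a,B_j}$. In the rest of this section, implied constants may depend on $\cK$, $B_0$, $K$, $\et$ and the weights. The key lemma below is proved in \S\ref{sec: key}.

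\begin{lemma}\label{key}
There is $G\geq1$ with the following property. If $D=D(t,j)\geq0$ and $a=(t,0,\lfloor\mu D/2\rfloor)$, then $\Vert\bv\Vert_{a,j}\geq(2+D)^{-G}$ for all nonzero $\bv\in\cL_t$.
\end{lemma}

\subsubsection{Proof of Theorem \ref{thm: general} modulo Lemma \ref{key}}
Let $t$ be large and $v=(\bp,\bq)\in V_t$, so that $2^{\mu t}\leq\Vert\bq\Vert\ll2^{s_1t}$. Put
\[
\Phi:=\big(2^{r_it}(X\bq-\bp-\et(X))_i\big)_{i=1}^m,\qquad\phi_j(v):=\Vert\Phi_{v,B_j}\Vert_{B_j}.
\]
We must show that $\Vert\Phi\Vert\gg1$, so assume $\Vert\Phi\Vert\leq1$. We have
\begin{equation}\label{osc}
\Vert\Phi_{v,B_j}-\Phi\Vert_{B_j}\ll2^{r_1t}\Vert\bq\Vert\rho_j\leq\phi_j(v).
\end{equation}
The first inequality uses that $\et$ is Lipschitz, and the second follows by varying the first row of $Y$. Applying \eqref{osc} for $j-1$ and $j$ gives $\phi_{j-1}(v)\ll\phi_j(v)$. Moreover, if $J$ is the last index with $D(t,J)\geq0$, then \eqref{osc} gives $\phi_J(v)\leq C$ for a constant $C\geq1$.

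Set $T_j:=C2^{\mu D(t,j)/(2N)}$, and let $j\leq J$ be the first index with $\phi_j(v)\leq T_j$. For large $t$ we have $\phi_0(v)\geq2^{2\mu t}\rho_0>T_0$. Hence $j\geq1$ and
\[
T_j\geq\phi_j(v)\gg\phi_{j-1}(v)>T_j.
\]

We next bound the position of $v$ in the list attached to $B_j$. Write $D=D(t,j)$. Suppose that $v'\in V_t$ also has $\phi_j(v')\leq T_j$, and let $(\bp_0,\bq_0)$ be the difference of the partners of $v$ and $v'$. For all $Y\in B_j$ and all $i$,
\[
2^{r_it}|(\bp_0-Y\bq_0)_i|\ll T_j,\qquad2^{-s_it}|q_{0,i}|\leq4.
\]
Varying $Y_{11}$ in the first inequality gives $2^{-s_1t}|q_{0,1}|\ll2^{-D}T_j$. Let $a=(t,0,l)$ with $l=\lfloor\mu D/2\rfloor\leq D$. Then
\[
\Vert g_au_Y(\bp_0,\bq_0)\Vert\ll2^{-l/N}T_j\ll1\qquad(Y\in B_j).
\]
So $(\bp_0,\bq_0)$ lifts to a vector $\bv\in\cL_t$ with $\Vert\bv\Vert_{a,j}\ll1$. By Lemma \ref{key} and a comparison of volumes in the span of $\cL_t$, there are $\ll(2+D)^{GR}$ such vectors. By (1) and (3), each point of $A_t$ is the partner of boundedly many points of $V_t$. The position of $v$ is therefore $\ll(2+D)^{GR}$, and Lemma \ref{protect} gives
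\[
\Vert\Phi_{v,B_j}(X)\Vert\gg(2+D)^{-GRE}\,T_j.
\]
On the other hand, \eqref{osc} gives
\[
\Vert\Phi_{v,B_j}(X)-\Phi\Vert\ll2^{r_1t}\rho_j\leq T_j/\Vert\bq\Vert\leq2^{-\mu t}T_j.
\]
Since $D\leq2t$, this error is negligible for large $t$. Hence $\Vert\Phi\Vert\gg(2+D)^{-GRE}2^{\mu D/(2N)}\gg1$. \qed

\subsection{Proof of Lemma \ref{key}}\label{sec: key}
We need three estimates. The first is standard; compare \cite[\S3]{Wu}.

\begin{lemma}\label{global}
For all $\xi$ and $a=(t,k,l)$ we have $\Vert\xi^*\Vert_{a,0}\gg2^{\mu t-k-l}\Vert\xi^*\Vert$.
\end{lemma}

\begin{proof}
By orthogonality it suffices to treat $\xi\in\bigwedge^i\R^N$ with $0<i<N$. Let $\Pi$ be the orthogonal projection onto the span of the basis multivectors $e_I$ with $I\subset\{1,\dots,m\}$ or $I\supset\{1,\dots,m\}$. The map $g_a$ multiplies each of these by at least $2^{\mu t-k-l}$. It therefore suffices to show that the seminorm $\sup_{Y\in B_0}\Vert\Pi u_Y\xi\Vert$ is a norm.

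Its kernel consists of those $\xi$ for which the polynomial $\Pi u_Y\xi$ vanishes identically, so it is invariant under the unipotent group $\{u_Y\}$. If it were nonzero, it would contain a nonzero fixed vector. Differentiating in $Y_{bc}$ shows that a fixed vector has no component $e_I$ with $b\notin I$ and $m+c\in I$. Such a vector lies in the image of $\Pi$, a contradiction.
\end{proof}

The second estimate is the alternative of \cite[\S4]{Wu}, sharpened so that only the moving part appears on both sides.

\begin{lemma}\label{local}
Let $\xi$ be decomposable, $a=(t,k,l)$, and $\sigma\in\N$ with $D(t,j)-k-l\geq2\sigma$. Then for $a'=(t,k+\sigma,l)$ or for $a'=(t,k,l+\sigma)$ we have
\[
\Vert\xi^*\Vert_{a',j}\ll2^{-\sigma/N}\Vert\xi^*\Vert_{a,j}.
\]
\end{lemma}

\begin{proof}
Put $\phi:=\Vert\xi^*\Vert_{a,j}$, $e:=e_1$ and $f:=e_{m+1}$. Write
\[
\zeta(Y):=g_au_Y\xi=\zeta_0+e\wedge\zeta_1+f\wedge\zeta_2+e\wedge f\wedge\zeta_3,
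\]
where the $\zeta_i$ involve neither $e$ nor $f$. The term $e\wedge\zeta_1$ belongs to the moving part, so $\Vert\zeta_1\Vert_{B_j}\leq\phi$. The derivative of $\zeta$ in $Y_{11}$ is $-2^{\lambda t-k-l}e\wedge\zeta_2$, and it equals the derivative of $\zeta^*$. Thus \eqref{poly} gives $\Vert\zeta_2\Vert_{B_j}\ll2^{-2\sigma}\phi$.

Fix $Y$, and let $e',f'$ be the orthogonal projections of $e,f$ onto the subspace represented by $\zeta$. The numbers $b_i:=\Vert\zeta_i\Vert^2/\Vert\zeta\Vert^2$ have sum $1$, and
\[
b_3=\Vert e'\wedge f'\Vert^2\leq\Vert e'\Vert^2\Vert f'\Vert^2=(b_1+b_3)(b_2+b_3).
\]
This rearranges to $b_0b_3\leq b_1b_2$. By \eqref{poly}, $\Vert\zeta_0\Vert_{B_j}\Vert\zeta_3\Vert_{B_j}\ll2^{-2\sigma}\phi^2$, so one of the two factors is $\ll2^{-\sigma}\phi$.

If it is the first, increase $k$ by $\sigma$. The moving coordinates that involve $e$ are multiplied by at most $2^{-\sigma/N}$. The other moving coordinates are $\ll2^{-\sigma}\phi$ and are multiplied by at most $2^{\sigma-\sigma/N}$. If it is the second, increase $l$ by $\sigma$. The moving coordinates that do not involve $f$ are multiplied by at most $2^{-\sigma/N}$. The others are $\ll2^{-\sigma}\phi$ and are multiplied by at most $2^{\sigma-\sigma/N}$.
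\end{proof}

The third estimate refines the covolume inequality of \cite[Lemma 5.6]{EMM}.

\begin{lemma}\label{separate}
Let $W\neq W'$ be primitive subgroups of $\cL_t$ of equal rank, and let $W\vee W'$ be the smallest primitive subgroup containing both. Then
\[
\Vert\xi_{W\cap W'}\Vert_{a,j}\,\Vert\xi_{W\vee W'}\Vert_{a,j}\ll\Vert\xi_W\Vert_{a,j}\,\Vert\xi_W-\xi_{W'}\Vert_{a,j}.
\]
\end{lemma}

\begin{proof}
Fix $Y$, and put $g:=g_au_Y$ and $\zeta:=g\xi_{W\cap W'}$. Write $g\xi_W=\zeta\wedge\chi$ and $g\xi_{W'}=\zeta\wedge\chi'$, where $\chi,\chi'$ are products of vectors orthogonal to $g(W\cap W')$. Then $\zeta\wedge\chi\wedge\chi'$ is a nonzero integer multiple of $g\xi_{W\vee W'}$. Since $\chi$ is decomposable of positive degree,
\[
\Vert\chi\wedge\chi'\Vert=\Vert\chi\wedge(\chi-\chi')\Vert\leq\Vert\chi\Vert\,\Vert\chi-\chi'\Vert.
\]
Multiply by $\Vert\zeta\Vert^2$, take the supremum over $Y\in B_j$, and apply \eqref{poly}.
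\end{proof}

\subsubsection{Finishing the proof of Lemma \ref{key}}
By Lemma \ref{lift} and Minkowski's theorem, there is $c_0\in(0,1/2]$ with $\Vert\xi_W\Vert\geq2c_0$ for all $t$ and all primitive $W\subset\cL_t$. Call $W$ \emph{mobile} if $\Vert\xi_W^\circ\Vert<c_0$. In that case $\Vert\xi_W^*\Vert\geq c_0$.

Call $a=(t,k,l)$ \emph{admissible at stage $j$} if $k+l\leq\mu D(t,j)/2$. It is then admissible at all earlier stages, and $k+l\leq\mu t$. For a large integer $H$ put
\[
H_a:=H+k+l,\qquad M_a:=H_a^{E+1},\qquad\tau_i=\tau_i(a):=M_a^{-3i(R+1-i)}\quad(0\leq i\leq R).
\]
Thus $\tau_0=1$, and $\tau_i\leq M_a^{-3}$ for $i\geq1$. Let $F_0:=2^{R+1}(R+1)^2$ and $F:=2+EF_0$. We claim that, if $H$ is large enough, then for all $j$ and all $a$ admissible at stage $j$,
\begin{align}
\Vert\xi_W\Vert_{a,j}&\geq\tau_i&&\text{for all primitive }W\subset\cL_t\text{ of rank }i,\label{inv1}\\
\Vert\xi_W^*\Vert_{a,j}&\geq M_a^{-F}&&\text{for all mobile }W\subset\cL_t.\label{inv2}
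\end{align}
The case $i=1$ of \eqref{inv1} gives Lemma \ref{key}. The implied constants below do not depend on $H$.

If $W$ is not mobile, \eqref{inv1} follows from \eqref{pyth}. If $W$ is mobile, Lemma \ref{global} gives
\begin{equation}\label{start}
\Vert\xi_W^*\Vert_{a,0}\geq M_a^{-1}.
\end{equation}
So the claim holds for $j=0$. By \eqref{poly}, we also have $\Vert\xi\Vert_{a,j}\leq M_a\Vert\xi\Vert_{a,j+1}$ for all $\xi$ and $j$.

Suppose that the claim holds at stage $j$, and let $a$ be admissible at that stage. We draw two consequences. The first is a uniqueness property of the kind that underlies \cite{KM,EMM}.

\smallskip
(A) \emph{Among the $W$ of rank $i\geq1$, at most one has $\Vert\xi_W\Vert_{a,j}\leq M_a^2\tau_i$, and at most $M_a^{F_0}$ have $\Vert\xi_W\Vert_{a,j}\leq2$.}

If $W\neq W'$ have rank $i$, then $W\cap W'$ and $W\vee W'$ have ranks $i-p$ and $i+p$ with $p\geq1$. Since $\tau_{i-p}\tau_{i+p}=M_a^{6p^2}\tau_i^2$, Lemma \ref{separate} and \eqref{inv1} give
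\[
\Vert\xi_W\Vert_{a,j}\,\Vert\xi_W-\xi_{W'}\Vert_{a,j}\geq M_a^5\tau_i^2.
\]
This proves the first assertion. It also shows that the $\xi_W$ of norm at most $2$ are $\tau_i^2$-separated in a normed space of dimension at most $2^R$. Their number is thus at most $(1+4\tau_i^{-2})^{2^R}\leq M_a^{F_0}$.

\smallskip
(B) \emph{Let $W$ be mobile, with $\Vert\xi_W^*\Vert_{a,j}\leq1$ and with position $\nu$ in its list for $a$ and $B_j$. Then $\Vert\xi_W^*\Vert_{a,J}\geq M_a^{-1}\nu^{-E}\Vert\xi_W^*\Vert_{a,j}$ for all $J\geq j$.}

We first show that $D(t,j)\leq4H_a/\mu$. If not, Lemma \ref{local} applies with $\sigma=H_a$. The resulting $a'$ is admissible at stage $j$ and has $H_{a'}=2H_a$. Then \eqref{inv2} for $a'$ gives
\[
(2H_a)^{-(E+1)F}\ll2^{-H_a/N},
\]
which is false for large $H$. Hence the index $\iota$ of the map $Y\mapsto g_au_Y\xi_W^*$ satisfies $2+|\iota|\ll H_a\nu$. Now (B) follows from Lemma \ref{protect}, because $X\in B_J$.

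\smallskip
Assume now that the claim holds at all stages before $J$. Let $a$ be admissible at stage $J$, and let $W$ be mobile of rank $i$.

Suppose that $\Vert\xi_W\Vert_{a,J}<\tau_i$. By \eqref{start} there is a last $j<J$ with $\Vert\xi_W\Vert_{a,j}\geq M_a\tau_i$. Then $\Vert\xi_W\Vert_{a,j}\leq M_a^2\tau_i\leq1$, so $\nu=1$ by (A). By (B) and \eqref{pyth},
\[
\Vert\xi_W\Vert_{a,J}\geq M_a^{-1}\Vert\xi_W\Vert_{a,j}\geq\tau_i,
\]
a contradiction. This proves \eqref{inv1} at stage $J$.

For \eqref{inv2} we may assume that $\Vert\xi_W^*\Vert_{a,J}<M_a^{-1}$. By \eqref{start} there is a last $j<J$ with $\Vert\xi_W^*\Vert_{a,j}\geq M_a^{-1}$. Then $\Vert\xi_W^*\Vert_{a,j}\leq1$ and $\Vert\xi_W\Vert_{a,j}\leq2$, so $\nu\leq M_a^{F_0}$ by (A). By (B), $\Vert\xi_W^*\Vert_{a,J}\geq M_a^{-2-EF_0}=M_a^{-F}$. This completes the induction. \qed

\subsection{Proof of Theorem \ref{thm: main} and Corollary \ref{cor: meyer}}
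For Theorem \ref{thm: main}, take $m=d$, $n=1$ and $\br=\bw$. We may assume that $\ta_q\in[0,1)^d$. For $q\in I_t$, round each $\theta_{q,i}$ down to a multiple $\tilde\theta_{q,i}$ of $1/\lceil2^{tw_i}\rceil$. Let
\[
V_t:=\{(\bp+\ta_q,q):q\in I_t,\ \bp\in\Z^d\cap[-4^t,4^t]^d\},
\]
and define $A_t$ in the same way with $\tilde\ta_q$. Conditions (1) and (3) are clear. Each box in the definition of $N_t(n)$ accounts for boundedly many values of $\tilde\ta_q+\tilde\ta_{q'}$ modulo $\Z^d$. Hence
\[
\#(A_t+A_t)\ll K_t(\Theta)2^t4^{td}\ll\#A_t,
\]
which is (2). For fixed $\bx$ and large $t$, the integer vectors nearest to $q\bx-\ta_q-\et(\bx)$, $q\in I_t$, lie in $[-4^t,4^t]^d$. So \eqref{goal} implies $\bx\in\Bad_{\Theta,\et}(\bw)$.

For Corollary \ref{cor: meyer}, let $A_t:=\Lambda\cap B(0,C4^t)$ with $C$ large, and let $V_t$ consist of the points of $A_t$ with $2^t\leq\Vert\bq\Vert_\bs<2^{t+1}$. The definition of a Meyer set gives (1) and $\#(A_t-A_t)\ll4^{tN}\ll\#A_t$. The Pl\"unnecke--Ruzsa inequality $\#(A+A)\leq(\#(A-A))^2/\#A$ (see \cite[Chapter 6]{TV}) then gives (2). For fixed $X$ and large $t$, every $(\bp,\bq)\in\Lambda\setminus A_t$ with $\Vert\bq\Vert_\bs<2^{t+1}$ has $\Vert X\bq-\bp-\et(X)\Vert_\br\geq1$. So \eqref{goal} suffices. \qed

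\section{Failure of winning: Theorem \ref{thm: sharp}}
The notation of this section is independent of the previous one. We write $Q:=2^t$. The idea is that Bob can confine the play to a Cantor set of very small dimension, so that each relevant piece of it can be given its own denominator.

\subsection{The Cantor sets}
Put $\delta:=w_d/(7d)$. For $h\in\N$ choose an integer $b=b(h)$ with $b^\delta\geq2h+1$, and let
\[
\cC_h:=\Big\{\frac1h\sum_{k\geq0}a_kb^{-k}:a_k\in\Z,\ |a_k|\leq h\Big\}\subset[-2,2].
\]
This set is a union of at most $(2h+1)^k$ translates of $b^{-k}\cC_h$, by $b^{-k}$-separated numbers. Hence, for $0<r\leq r'$, its part in an interval of length $r'$ can be covered by $\ll_h(r'/r)^\delta$ intervals of length $r$. For $\gamma\in[1,2]$ and $\bz\in[0,1]^d$ put $\cK_h:=\bz+\gamma\,\cC_h^d$.

\begin{lemma}\label{bob}
Every $\alpha$-winning set meets $\cK_h$ if $h\geq(\sqrt d+1)/\alpha$.
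\end{lemma}

\begin{proof}
Let $\alpha\beta=1/b$, and let Bob start with $B(\bz,1)$. Suppose that his $k$-th ball is $B(\bz_k,b^{-k})$. Some point $\bz_{k+1}=\bz_k+\gamma b^{-k}\mathbf a/h$, with $\mathbf a\in\Z^d\cap[-h,h]^d$, is within $\sqrt d\,b^{-k}/h$ of the centre of Alice's reply. Then $B(\bz_{k+1},b^{-k-1})$ is a legal move. The limit point lies in $\cK_h$.
\end{proof}

\begin{lemma}\label{generic}
There are $\gamma,\bz$ such that the following holds for every $h$, all $t\geq t_0(h)$ and all $q\in I_t$. There is at most one $\bp\in\Z^d$ for which some $\bx\in\cK_h$ satisfies $|qx_i-p_i|\leq tQ^{-w_i}$ for all $i$.
\end{lemma}

\begin{proof}
Choose $(\gamma,\bz)$ uniformly at random. Take a $Q^{-3}$-dense subset of $\cC_h^d$ with $\ll_hQ^{3d\delta}$ points. If the assertion fails for $q$, and $t$ is large, then this subset contains points $\by,\by'$ such that
\[
|q(z_i+\gamma y_i)|_\Z\leq2tQ^{-w_i}\quad\text{for all }i,
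\]
and, for some $k$,
\[
q|y_k-y_k'|\geq1/4,\qquad|\gamma q(y_k-y_k')|_\Z\leq4tQ^{-w_k}.
\]
Fix $q,\by,\by',k$. The last condition holds for a set of $\gamma$ of measure $\ll tQ^{-w_d}$. For each $\gamma$, the first holds for a set of $\bz$ of measure $\ll t^d/Q$. So the assertion fails at $t$ with probability $\ll_ht^{d+1}Q^{6d\delta-w_d}$. This is summable in $t$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm: sharp}}
Fix $\gamma,\bz$ as in Lemma \ref{generic}. Consider all pairs of positive integers $(h,\omega)$ with $\omega$ sufficiently large in terms of $h$. Since $(\omega_t)$ is unbounded, we can assign to these pairs distinct values of $t$ such that
\[
t\geq\max\{t_0(h),\omega\},\qquad\omega_t\geq\omega,\qquad tQ^{-w_d}<1/2.
\]
We define $\Theta$ on the block assigned to $(h,\omega)$.

Say that $q\in I_t$ \emph{serves} $\bx$ if $|qx_i|_\Z\leq\omega Q^{-w_i}$ for all $i$. Tile $\R^d$ by a grid of boxes with sides $\omega^{-1}Q^{-1-w_i}$. Call a box $U$ \emph{rich} if it contains a point of $\cK_h$ served by at least $\omega^{1/2}$ integers, and fix such a point $\bx_U$. By Lemma \ref{generic}, the points of $\cK_h$ served by a given $q$ lie in one box with sides $2\omega Q^{-1-w_i}$. So $q$ serves $\ll_h\omega^{2d\delta}$ of the points $\bx_U$. As $2d\delta<1/2$ and $\omega$ is large, this number is at most $\omega^{1/2}$.

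By Hall's marriage theorem there are distinct integers $q_U\in I_t$ such that $q_U$ serves $\bx_U$. Let $\ta_{q_U}$ be the difference between $q_U\bx_U$ and the nearest integer vector. Put $\ta_q=0$ for every $q$ not used in this way. Then $|\theta_{q,i}|\leq\omega_t2^{-tw_i}$ on every block, and for each rich box $U$,
\begin{equation}\label{hit}
|q_Ux_i-\theta_{q_U,i}|_\Z\leq2\omega^{-1}Q^{-w_i}\qquad(\bx\in U,\ 1\leq i\leq d).
\end{equation}

Let $\bx\in\cK_h\cap\Bad(\bw)$. We show that $\bx$ lies in a rich box for all large $\omega$. The unimodular lattices
\[
\big\{\big((T^{w_i}(qx_i-p_i))_{i=1}^d,\ q/T\big):(\bp,q)\in\Z^{d+1}\big\},\qquad T\geq1,
\]
have first minima bounded away from $0$. By Minkowski's second theorem their covering radii are at most some $C\geq1$. Take $T=Q/(4C)$. For every $\by\in\R^d$ we obtain $(\bp,q)\in\Z^{d+1}$ with
\[
|q-3Q/2|\leq Q/4,\qquad|qx_i-p_i-y_i|\leq4C^2Q^{-w_i}\quad(1\leq i\leq d).
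\]
Apply this to $\by=(9C^2kQ^{-w_1},0,\dots,0)$ for the integers $0\leq k<\omega^{1/2}$. For large $\omega$ the resulting $q$ serve $\bx$. They are distinct, because the numbers $qx_1-p_1$ are distinct and less than $1/2$ in absolute value. So the box containing $\bx$ is rich.

Letting $\omega\to\infty$ in \eqref{hit}, we see that $\bx\notin\Bad_\Theta(\bw)$. Thus $\Bad_\Theta(\bw)\cap\Bad(\bw)$ misses every $\cK_h$, and by Lemma \ref{bob} it is not winning. Since $\Bad(\bw)$ is HAW, $\Bad_\Theta(\bw)$ is not winning. \qed

\subsection{Proof of Corollary \ref{cor: iff}}
Theorem \ref{thm: main} gives (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear. If $(\kappa_t)$ is unbounded, let $\omega_t$ be the largest nonnegative integer with $2(2\omega_t)^d\leq\kappa_t$. The target in Theorem \ref{thm: sharp} then has $K_t(\Theta)\leq2\max\{1,(2\omega_t)^d\}\leq\kappa_t$, so (2) fails. \qed

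\section{Winning in random order: Theorem \ref{thm: random}}
Again $Q:=2^t$, and $t$ is assumed large. Put $\dist_t(\bx,\by):=\max_iQ^{1+w_i}|x_i-y_i|$ and
\[
S_t(\bx,C):=\{q\in I_t:|qx_i-\theta_{\pi(q),i}-\eta_i(\bx)|_\Z\leq CQ^{-w_i}\text{ for all }i\}.
\]
Since $\et$ is Lipschitz, $|\eta_i(\bx)-\eta_i(\by)|\leq\frac12Q^{-w_i}\dist_t(\bx,\by)$. It follows that
\begin{gather}
S_t(\bx,C)\subset S_t\big(\by,C+3\dist_t(\bx,\by)\big),\label{nest}\\
S_t(\bx,10)\cap S_t(\by,10)=\emptyset\quad\text{if }40<\dist_t(\bx,\by)<Q^{w_d}/4.\label{disjoint}
\end{gather}
To see \eqref{disjoint}, note that a common element would have the same nearest integer vector at $\bx$ and at $\by$. This would give $\dist_t(\bx,\by)\leq20+\frac12\dist_t(\bx,\by)$.

\subsection{Clusters of crowded points}
Let $\mathcal Z_t:=\prod_iQ^{-1-w_i}\Z$, and let $h\geq3$ be an integer. Call $\bz\in\mathcal Z_t$ \emph{$h$-regular} if $\Vert\bz\Vert\leq h$ and, for each $\by\in\R^d$, at most $h$ integers $q\in I_t$ satisfy $|qz_i-y_i|_\Z\leq10Q^{-w_i}$ for all $i$. This notion does not depend on $\pi$. Put
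\[
R_k:=2^{(h+k)^2},\qquad C_h:=\prod_{k\geq1}(3R_k)^{d2^{-k}}<\infty,
\]
and choose $L=L(h)\in\N$ with $C_h(2h)^L/L!\leq1/2$. Define finite sets $Z^k=Z^k_{t,h}$ by
\begin{align*}
Z^0&:=\{\bz\in\mathcal Z_t:\bz\text{ is $h$-regular and }\#S_t(\bz,10)\geq L\},\\
Z^{k+1}&:=\{\bz\in Z^k:5R_k<\dist_t(\bz,\bz')\leq R_{k+1}\text{ for some }\bz'\in Z^k\}.
\end{align*}

\begin{lemma}\label{cluster}
Let $k(t):=\lceil2\log t\rceil$. For almost every $\pi$ and every $h$, the set $Z^{k(t)}_{t,h}$ is empty for all large $t$.
\end{lemma}

\begin{proof}
The $0$-cluster at $\bz\in\mathcal Z_t$ is $\{\bz\}$. A $(k+1)$-cluster at $\bz$ is the union of a $k$-cluster at $\bz$ and a $k$-cluster at some $\bz'\in\mathcal Z_t$ with $5R_k<\dist_t(\bz,\bz')\leq R_{k+1}$. The following facts hold by induction on $k$. A $k$-cluster at $\bz$ lies within $2R_k$ of $\bz$, and has $2^k$ points at mutual distances greater than $R_0>40$. There are at most $\prod_{i=1}^k(3R_i)^{d2^{k-i}}\leq C_h^{2^k}$ such clusters. If $\bz\in Z^k$, then one of them is contained in $Z^0$.

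Let $k=k(t)$. For large $t$ we have $4R_k<Q^{w_d}/4$ and $2^kL\leq Q/2$. Fix a $k$-cluster of $h$-regular points. For each of its points $\bz$, at most $hQ$ pairs $(q,q')\in I_t^2$ satisfy
\[
|qz_i-\theta_{q',i}-\eta_i(\bz)|_\Z\leq10Q^{-w_i}\quad\text{for all }i.
\]
If the cluster lies in $Z^0$, then the graph of $\pi$ contains $L$ such pairs for each $\bz$. By \eqref{disjoint}, these $2^kL$ pairs have distinct first entries. The graph contains $2^kL$ prescribed distinct pairs with probability at most $(2/Q)^{2^kL}$. So the cluster lies in $Z^0$ with probability at most $((2h)^L/L!)^{2^k}$.

There are $\ll_hQ^{d+1}$ points that are $h$-regular. Hence $Z^k\neq\emptyset$ with probability $\ll_hQ^{d+1}2^{-t^2}$, and the Borel--Cantelli lemma applies.
\end{proof}

\subsection{Finishing the proof of Theorem \ref{thm: random}}
Fix $\pi$ as in Lemma \ref{cluster}, and a hyperplane diffuse set $\cK$. We shall find a point of $\cK$ in the Borel set
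\[
\Bad_{\Theta^\pi,\et}(\bw)\cup\big(\R^d\setminus\Bad(\bw)\big).
\]
This set is then HAW by Theorem \ref{thm: criterion}. Intersecting it with the HAW set $\Bad(\bw)$ proves the theorem.

We use Lemma \ref{protect} with $\Delta=1$. Put $D(t,j):=(1+w_1)t+\log\rho_j$, and let $t_j$ be the least $t$ with $D(t,j)\geq0$. To a ball of generation $j$ with centre $\mathbf c$, attach the following polynomials in $\by$.
\begin{itemize}
\item For all $t\geq t_j$ and $h,k$ with $Z^k_{t,h}\neq\emptyset$, choose a point $\bz'\in Z^k_{t,h}$ nearest to $\mathbf c$ for $\dist_t$. Attach $y_1-z_1'$ with index $(0,t-t_j,h,k,0,0)$.
\item For all $t$ with $\beta<2^{D(t,j)}\leq1$, list $S_t(\mathbf c,4)$ in any order. For the $\nu$-th element $q$, attach $qy_1-\theta_{\pi(q),1}-\eta_1(\mathbf c)-p$ with index $(1,t-t_j,\nu,0,0,0)$. Here $p\in\Z$ minimises the absolute value at $\by=\mathbf c$.
\end{itemize}
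Let $\bx\in\cK$ be the resulting point and $\mathbf c_j$ the centre of $B_j$. We may assume that $\bx\in\Bad(\bw)$.

For each $t$ choose $\bz\in\mathcal Z_t$ with $\dist_t(\bx,\bz)\leq1$. Distinct $q,q'\in I_t$ satisfy $\max_iQ^{w_i}|(q-q')x_i|_\Z\gg_\bx1$. Hence $\bz$ is $h$-regular once $h$ is large, independently of $t$. We claim that, for a sufficiently large fixed $h$ and all large $t$,
\begin{equation}\label{few}
\#S_t(\bz,10)<L(h).
\end{equation}

Otherwise $\bz\in Z^k\setminus Z^{k+1}$ for some $k<k(t)$. Since $t$ is large, there is $j$ with $\beta R_{k+1}/4<2^{D(t,j)}\leq R_{k+1}/4$. Then $\dist_t(\mathbf c_j,\bz)\leq R_{k+1}/2$. So the point $\bz'\in Z^k$ chosen for $B_j$ has $\dist_t(\bz,\bz')\leq R_{k+1}$. As $\bz\notin Z^{k+1}$, this distance is at most $5R_k$. The index of $y_1-z_1'$ has size $\ll(h+k)^2$, so Lemma \ref{protect} gives
\[
6R_k\geq Q^{1+w_1}|x_1-z_1'|\gg_\cK(h+k)^{-2E}R_{k+1}.
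\]
Since $R_{k+1}\geq4^{h+k}R_k$, this is impossible for large $h$. This proves \eqref{few}.

Now take $j$ with $\beta<2^{D(t,j)}\leq1$. By \eqref{nest},
\[
S_t(\bx,1)\subset S_t(\mathbf c_j,4)\subset S_t(\bz,10).
\]
Let $q\in S_t(\bx,1)$. By \eqref{few}, its polynomial has bounded index. The supremum of its absolute value on $B_j$ lies between $\beta Q^{-w_1}$ and $6Q^{-w_1}$. By Lemma \ref{protect}, its absolute value at $\bx$ is $\asymp Q^{-w_1}$. Since $|\eta_1(\bx)-\eta_1(\mathbf c_j)|\ll Q^{-1-w_1}$, we obtain
\[
|qx_1-\theta_{\pi(q),1}-\eta_1(\bx)|_\Z\gg Q^{-w_1}.
\]
For every other $q\in I_t$, the error in some coordinate $i$ exceeds $Q^{-w_i}$. Therefore $\bx\in\Bad_{\Theta^\pi,\et}(\bw)$. \qed

\begin{remark}\label{rem: iid}
The conclusion of Lemma \ref{cluster} is a Borel condition on the sequence $\Theta^\pi$, and we used nothing else about that sequence. If the $\ta_q$ are independent with a common distribution, then $\Theta^\pi$ and $\Theta$ have the same law. By Fubini's theorem, $\Bad_{\Theta,\et}(\bw)$ is then almost surely HAW.
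\end{remark}

\section{Future direction}
Theorem \ref{thm: sharp} rules out winning for arbitrary targets. Its construction, however, is aimed only at sets of small dimension, and we have not been able to settle the following question.

\begin{problem}
Is $\Bad_\Theta(\bw)$ nonempty for every moving target $\Theta$? Does it always have full Hausdorff dimension?
\end{problem}

Already for $d=1$, the method of Peres and Schlag \cite{PS} loses a factor of $\log q$ here. It would also be of interest to extend Theorem \ref{thm: random} to systems of linear forms, where the dangerous sets are neighbourhoods of affine subspaces and need not be small boxes.

\end{document}
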